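# A Sharp Trace Formula for the Entangling Power of DQC1 with an Arbitrary Control Dimension and Register State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Yi, Song and Fan expressed the entangling power of deterministic quantum computation with one qubit (DQC1) through the trace that the circuit measures. Their formula assumes a two-level control and a maximally mixed register. We remove both assumptions. For a control qubit, the measured trace gives the entangling power exactly, for every register state and every entanglement monotone. For a pure control with $d\ge3$ levels the trace formula can fail, and we determine by how much. If the register has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, the largest error in the squared entangling power is $\sum_{k\le d^2}\lambda_k\lambda_{k+1}$, up to universal constants. For a maximally mixed register of dimension $N>d^2$ this is $d^2/N^2$, whereas Haar-random preparation loses order $1/N$. The main tool is an optimal, dimension-free bound on how little several expectation values can fluctuate over a pure-state ensemble of a given density matrix.

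## I. Introduction

The DQC1 circuit estimates the normalized trace of a unitary $U$ with one polarized qubit and a maximally mixed register [1]. No efficient classical algorithm for this task is known. Yet the output is separable between control and register and has little entanglement across other cuts [2], so other correlations such as discord have been examined [3]. How is the measured trace related to the ability of the circuit to entangle?

Yu, Yi, Song and Fan [4] answered this by maximizing the average output concurrence over all pure-state preparations of the register. For polarization $\alpha$ and register state $I/N$ they found
$$E_p=\alpha\sqrt{1-|\mathrm{Tr}\,U/N|^2}.\tag{1}$$
For a general register state $\rho$ and full polarization they obtained only the bounds
$$1-\mathrm{Tr}\sqrt{U\rho U^\dagger\rho}\le E_p\le\sqrt{1-|\mathrm{Tr}\,U\rho|^2}.\tag{2}$$
Larger controls were recently studied by Haldar, Agrawal and Deb [5]. They treat fixed pure inputs and the Haar average of Ref. [6], but not the optimization over preparations.

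For a pure control this optimization is a single-copy problem of entanglement of assistance [7,8]. It is also tied to decompositions of variances. Every state has a pure-state ensemble on which two given observables have constant expectation values [9,10]. With three observables this can fail in any dimension [11,12]. These works decide when the fluctuations can vanish. A $d$-level control involves about $d^2$ observables, and we need to know how small the fluctuations can be made when they cannot vanish.

In this paper we solve that problem up to universal constants, for every density matrix (Theorem 3). This yields our main result, the sharp error of the trace formula for every control dimension and every register state (Theorem 2). We first treat the control qubit, where known tools suffice to close the gap in Eq. (2) (Theorem 1). At the end we consider mixed controls and general circuits (Theorem 4).

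## II. The entangling power with a control qubit

The register is $\mathbb C^N$, in a state $\rho$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $u_k$. We put $\lambda_k=0$ for $k>N$. The control has $d\ge2$ levels and is in the state $c$ just before the gate
$$W=\sum_a|a\rangle\langle a|\otimes U_a ,$$
where the $U_a$ are unitary. Define
$$G(X)_{ab}=\mathrm{Tr}(U_aXU_b^\dagger),\qquad \Phi(X)_{ab}=c_{ab}\,G(X)_{ab}.$$
The final state of the control is $\omega=\Phi(\rho)$, so the circuit measures the traces $G(\rho)_{ab}$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms.

An entanglement monotone $E$ is a nonnegative function of bipartite states that does not increase on average under local operations and classical communication. The measure used in Ref. [4] is the concurrence. It equals $\sqrt{2(1-\mathrm{Tr}\,\rho_r^2)}$ on a pure state with marginal $\rho_r$, and is extended to mixed states by the convex roof.

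**Definition** [4].- The entangling power is
$$E_p=\sup\sum_iq_i\,E\big[W(c\otimes\varphi_i\varphi_i^\dagger)W^\dagger\big],$$
where the supremum runs over finite ensembles of unit vectors with $\sum_iq_i\varphi_i\varphi_i^\dagger=\rho$.

Given a matrix $G\ge0$ with unit diagonal, choose vectors with $v_b^\dagger v_a=G_{ab}$ and set
$$\chi(G)=\sum_{a,b}c_{ab}|a\rangle\langle b|\otimes v_av_b^\dagger .$$
This state is unique up to a local isometry. The output for the input $\varphi$ is $\chi(G(\varphi\varphi^\dagger))$. We call
$$E_*=E[\chi(G(\rho))]$$
the *trace formula*, since it depends on $\rho$ and the $U_a$ only through the measured traces. The following lemma is the Gram-matrix criterion for state transformations [13].

**Lemma 1.**- Let $G,G_i\ge0$ have unit diagonals, and let $G\ge\sum_it_iG_i$ with $t_i\ge0$. Then $E[\chi(G)]\ge\sum_it_iE[\chi(G_i)]$. In particular, $E_p\le E_*$.

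**Proof.** Let $v_a$ and $v_a^{(i)}$ realize $G$ and $G_i$. The hypothesis says that $|\sum_az_av_a|^2\ge\sum_it_i|\sum_az_av_a^{(i)}|^2$ for all $z$. Hence $K_iv_a=\sqrt{t_i}\,v_a^{(i)}$ defines linear maps on the span of the $v_a$, with $\sum_iK_i^\dagger K_i\le I$. Completed to a local measurement, they turn $\chi(G)$ into $\chi(G_i)$ with probability $t_i$. The last claim follows from $G(\rho)=\sum_iq_iG(\varphi_i\varphi_i^\dagger)$. ∎

**Theorem 1.**- Let $d=2$, $U_0=I$ and $U_1=U$. Then $E_p=E_*$ for all $c$, all $\rho$ and every monotone, and one ensemble is optimal for all $c$ and all monotones. For the concurrence,
$$E_p=2|c_{01}|\sqrt{1-|\mathrm{Tr}\,U\rho|^2}.\tag{3}$$

**Proof.** Put $\tau=\mathrm{Tr}\,U\rho$. A traceless matrix has zero diagonal in some orthonormal basis [14]. Let $f_i$ be such a basis for $\rho^{1/2}(U-\tau)\rho^{1/2}$, and put $\xi_i=\rho^{1/2}f_i$. Then $\sum_i\xi_i\xi_i^\dagger=\rho$ and $\xi_i^\dagger U\xi_i=\tau|\xi_i|^2$. After normalization, every nonzero $\xi_i$ has Gram matrix $G(\rho)$. Thus $E_p\ge E_*$, and Lemma 1 gives equality.

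The state $\chi(G(\rho))$ is the image of $c$ under the isometry $|a\rangle\mapsto|a\rangle\otimes v_a$. Its decompositions therefore correspond to decompositions $c=\sum_jz_jz_j^\dagger$, and their average concurrence is
$$2\sqrt{1-|\tau|^2}\,\sum_j|z_{j0}z_{j1}|.$$
The sum is at least $|c_{01}|$. Equality is attained because $c$ is a positive matrix of rank at most one plus a nonnegative multiple of $|1\rangle\langle1|$. ∎

If the control has Bloch vector $\mathbf P$ before the Hadamard gate, then $2|c_{01}|=(P_2^2+P_3^2)^{1/2}$. So Eq. (3) contains Eq. (1), and the upper bound in Eq. (2) is always attained. The ensemble above is the two-observable decomposition of Ref. [10], which is no longer available when $d\ge3$.

## III. The entangling power with many control levels

In this section $E$ is the concurrence and $c$ is pure, with populations $p_a=c_{aa}$. Then
$$E_*^2=2(1-\mathrm{Tr}\,\omega^2)=2\sum_{a,b}p_ap_b\Big(1-|\mathrm{Tr}\,U_a\rho U_b^\dagger|^2\Big).\tag{4}$$
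The accuracy of this formula is governed by
$$\Lambda_r=\sum_{k=1}^{r}\lambda_k\lambda_{k+1}.$$

**Theorem 2.**- (a) For all $d$, $N$, $\rho$, $p_a$ and $U_a$,
$$0\le E_*^2-E_p^2\le560\,\Lambda_{d^2}.$$

(b) Let $d\ge3$ and $p_a=1/d$. For every $\rho$ there are unitaries $U_a$ with
$$E_*^2-E_p^2\ge\Lambda_{d^2}/111 .$$

(c) Let $d\ge3$, $p_a=1/d$, $N\ge2$ and $\rho=I/N$. Then, up to universal constant factors,
$$\sup_{\{U_a\}}(E_*^2-E_p^2)\asymp\frac{\min(d^2,N)}{N^2},\qquad \sup_{\{U_a\}}(E_*-E_p)\asymp\frac{\min(d,\sqrt N)}{N^{3/2}}.$$

The upper bounds rest on the following theorem, which is proved in the Appendix.

**Theorem 3.**- Let $A_1,\dots,A_m$ be Hermitian with $\sum_jA_j^2\le I$. Let $L$ be any Hermitian matrix, and let $\eta>0$. There is a random vector $\xi$ with $\mathbb E\,\xi\xi^\dagger=\rho$, $\mathrm{Var}(\xi^\dagger L\xi)\le\eta$ and
$$\sum_j\mathrm{Var}(\xi^\dagger A_j\xi)\le140\,\Lambda_{m+1}.\tag{5}$$
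For another choice of $\xi$, the same holds with Eq. (5) replaced by
$$\sum_j\mathrm{Var}(\xi^\dagger A_j\xi)\le4\lambda_2\sum_j\big[\mathrm{Tr}\,\rho A_j^2-(\mathrm{Tr}\,\rho A_j)^2\big].\tag{6}$$

Such a random vector can always be replaced by a finite ensemble. Indeed, $|\xi|^2d\mathbb P$ is a probability measure. For a continuous function $f$ on unit vectors, the point $(\rho,\mathbb E\,|\xi|^2f(\xi/|\xi|))$ therefore lies in the convex hull of the compact set $\{(\varphi\varphi^\dagger,f(\varphi))\}$.

**Proof of Theorem 2.** *(a)* Lemma 1 gives the left inequality, and we may assume $E_*>0$. Take as the $A_j$ the observables
$$\Big(\sum_ap_a^2\Big)^{1/2}I,\qquad\sqrt{2p_ap_b}\,\mathrm{Re}(U_b^\dagger U_a),\qquad\sqrt{2p_ap_b}\,\mathrm{Im}(U_b^\dagger U_a)\quad(a<b).\tag{7}$$
There are $m=d^2-d+1\le d^2-1$ of them. They satisfy $\sum_jA_j^2=I$, and $\|\Phi(X)\|_2^2=\sum_j(\mathrm{Tr}\,A_jX)^2$ for Hermitian $X$.

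Define the bilinear form $Q(X,Y)=2(\mathrm{Tr}X\,\mathrm{Tr}Y-\mathrm{Tr}XY)$. For $X,Y\ge0$ it obeys the reverse Cauchy–Schwarz inequality
$$Q(X,Y)\ge2(\mathrm{Tr}X\,\mathrm{Tr}Y-\|X\|_2\|Y\|_2)\ge\sqrt{Q(X,X)Q(Y,Y)}.$$
For a vector $\xi$ put
$$M=\Phi(\xi\xi^\dagger),\qquad \Delta=M-\omega,\qquad e=\sqrt{Q(M,M)},\qquad s=Q(\omega,M)/E_* .$$
Then $0\le e\le s$, and $e$ is $|\xi|^2$ times the output concurrence for the input $\xi/|\xi|$. Since $s$ is linear in $\xi\xi^\dagger$, we have $s=\xi^\dagger L\xi$ for some Hermitian $L$.

Apply Theorem 3 with this $L$. Then $\mathbb Ee\le E_p$, $\mathbb Es=E_*$ and $\mathbb E\Delta=0$. Consequently
$$\mathbb Ee^2=E_*^2+\mathbb E\,Q(\Delta,\Delta)\ge E_*^2-2\,\mathbb E\|\Delta\|_2^2,\tag{8}$$
$$\mathbb Ee^2\le\mathbb E(es)=E_*\mathbb Ee+\mathbb E[e(s-E_*)]\le E_*E_p+\sqrt{(E_*^2+\eta)\eta}.\tag{9}$$
The quantity $\mathbb E\|\Delta\|_2^2$ is the left side of Eq. (5). Letting $\eta\to0$ gives
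$$E_*(E_*-E_p)\le280\,\Lambda_{d^2}.\tag{10}$$
Part (a) follows from $E_*+E_p\le2E_*$.

For the observables (7), the right side of Eq. (6) is $4\lambda_2(1-\mathrm{Tr}\,\omega^2)=2\lambda_2E_*^2$. The same argument therefore also gives
$$E_*-E_p\le4\lambda_2E_*.\tag{11}$$

*(b)* For any ensemble put $\omega_i=\Phi(\varphi_i\varphi_i^\dagger)$, and let $E_i$ be the output concurrences. Then
$$\Big(\sum_iq_iE_i\Big)^2\le\sum_iq_iE_i^2=E_*^2-2\sum_iq_i\|\omega_i-\omega\|_2^2.\tag{12}$$
We force the last sum to be large by building many copies of the Pauli obstruction [11,12] into one gate.

Call $\mathrm{span}(u_{2j-1},u_{2j})$ block $j$. Let $\sigma_\mu^{(j)}$, $\mu=1,2,3$, be its Pauli matrices, extended by zero. If a pure state has weight $w$ in this block, then $\sum_\mu\langle\sigma^{(j)}_\mu\rangle^2=w^2$. The ensemble mean of $w$ is $\lambda_{2j-1}+\lambda_{2j}$. Hence, over any ensemble of $\rho$,
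$$\sum_\mu\mathrm{Var}\langle\sigma_\mu^{(j)}\rangle\ge(\lambda_{2j-1}+\lambda_{2j})^2-(\lambda_{2j-1}-\lambda_{2j})^2=4\lambda_{2j-1}\lambda_{2j}.\tag{13}$$
We use the first $J=\min(\ell,\lfloor N/2\rfloor)$ blocks, with $\ell$ specified below. All $U_a$ act as the identity outside these blocks.

For $d=3$ take $\ell=1$, and let the three unitaries act as the three Pauli matrices on block 1. The six off-diagonal entries of $\omega_i$ have imaginary parts $\pm\frac13\langle\sigma_\mu^{(1)}\rangle$, with each $\mu$ occurring twice.

For $d\ge4$ choose $D=2^t$ with $D\le d<2D$. Label $D$ of the control levels by $a\in\mathbb F_2^t$, and put $U_a=I$ on the others. There are $\ell=(D-1)(D-2)/6$ triples $\{x_1,x_2,x_3\}$ of distinct nonzero vectors of $\mathbb F_2^t$ with sum zero. Any two distinct nonzero vectors lie in exactly one triple. Assign a different triple to each of the $J$ blocks, and on that block set
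$$U_a=\frac1{\sqrt3}\sum_{\mu=1}^3(-1)^{a\cdot x_\mu}\sigma_\mu^{(j)} .$$
This is unitary because the Pauli matrices anticommute.

For $x\ne0$ define the orthonormal vectors $|\hat x\rangle=D^{-1/2}\sum_a(-1)^{a\cdot x}|a\rangle$ and the operators $K_x=D^{-1}\sum_a(-1)^{a\cdot x}U_a$. Then
$$\langle\hat x|\omega_i|\hat y\rangle=\frac Dd\,\varphi_i^\dagger K_y^\dagger K_x\varphi_i .$$
The operator $K_x$ equals $\sigma_\mu^{(j)}/\sqrt3$ on each block whose triple has $x_\mu=x$, and it vanishes elsewhere. If $x\neq y$ belong to the triple of block $j$, it follows that $K_y^\dagger K_x=\pm\frac{\mathrm i}3\sigma_\mu^{(j)}$, where $x_\mu$ is the third member of the triple.

In both cases, each block has its own six matrix entries of $\omega_i$ with imaginary parts $\pm\theta\langle\sigma_\mu^{(j)}\rangle$, where $\theta\ge1/6$. Equations (12) and (13) give
$$E_*^2-E_p^2\ge\frac49\sum_{j\le J}\lambda_{2j-1}\lambda_{2j}\ge\frac29\Lambda_{2\ell}\ge\frac{4\ell}{9d^2}\Lambda_{d^2}.\tag{14}$$
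Here we used that the terms with $J<j\le\ell$ vanish, that $\lambda_k\lambda_{k+1}$ is nonincreasing, and that $2\ell\le d^2$.

For $d\ge4$ we have $\ell/d^2\ge(D-1)(D-2)/[6(2D-1)^2]\ge1/49$. For $d=3$ we have $\ell/d^2=1/9$. Since $4/441>1/111$, part (b) follows.

*(c)* Now $\Lambda_{d^2}=\min(d^2,N-1)/N^2$, so (a) and (b) give the first estimate. Multiplying Eqs. (10) and (11) gives $(E_*-E_p)^2\le1120\,\Lambda_{d^2}/N$, which is the upper half of the second.

For the lower half, use the gate of part (b). It has $\mathrm{Re}\,G(\rho)_{ab}\ge1-4J/N$. Equation (4) and the inequality $1-|z|^2\le2(1-\mathrm{Re}\,z)$ give $E_*^2\le16J/N$. By the first inequality in Eq. (14),
$$E_*-E_p\ge\frac{4J/(9N^2)}{2E_*}\ge\frac{\sqrt J}{18N^{3/2}}.$$
Finally, $J\ge\min(d^2/49,\,N/3)$. ∎

With $k\ge2$ clean qubits and $n\ge2k$ maximally mixed qubits, the purity of the control thus determines $E_p^2$ to within $O(4^{k-n})$, and this error order for the trace formula is optimal.

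Random preparation does not achieve this accuracy. The Haar moment $\mathbb E|\varphi^\dagger V\varphi|^2=(N+|\mathrm{Tr}V|^2)/[N(N+1)]$ for a unitary $V$ [5] shows that the Haar ensemble has mean squared concurrence $\frac N{N+1}E_*^2$. When $E_*$ is of order one, its loss exceeds the bound in part (a) by a factor of order $N/d^2$.

## IV. DQC1-like circuits in other settings

Theorem 3 also applies to mixed controls, to other measures, and to circuits that are not controlled unitaries.

**Theorem 4.**- (a) Let $c$ and the monotone $E$ be arbitrary, and suppose that the least eigenvalue $\mu$ of $G(\rho)$ is positive. Then
$$\Big(1-12d\sqrt{\Lambda_{d^2}}/\mu\Big)E_*\le E_p\le E_* .$$

(b) Let $W$ be any unitary on the control and register. Let $c$ be pure, let $E$ be the concurrence, and let $\omega$ be the final state of the control. Then
$$0\le2(1-\mathrm{Tr}\,\omega^2)-E_p^2\le560\,d\,\Lambda_{d^2}.$$

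**Proof.** (a) Write $G=G(\rho)$. Theorem 3, applied to the observables (7) with $p_a$ replaced by $1/d$, gives $\mathbb E\|G(\xi\xi^\dagger)-G\|_2^2\le140d^2\Lambda_{d^2}$.

Let $t(\xi)\ge0$ be the least eigenvalue of $G^{-1/2}G(\xi\xi^\dagger)G^{-1/2}$. It is continuous and homogeneous of degree two, and
$$t(\xi)\ge1-\|G(\xi\xi^\dagger)-G\|/\mu .$$
By Lemma 1, a unit input $\varphi$ produces entanglement at least $t(\varphi)E_*$. Hence $E_p\ge E_*\,\mathbb E\,t(\xi)$, and the claim follows from $\sqrt{140}<12$.

(b) Write $c=\psi\psi^\dagger$ and $V\varphi=W(\psi\otimes\varphi)$. Redefine $\Phi(X)$ as the control marginal of $VXV^\dagger$, and put $E_*^2=2(1-\mathrm{Tr}\,\omega^2)$. Equation (12) gives the left inequality.

Let $\tau_1,\dots,\tau_{d^2-1}$ be an orthonormal basis of the traceless Hermitian $d\times d$ matrices. Since $\sum_j\tau_j^2=(d-1/d)I$, the observables $A_j=V^\dagger(\tau_j\otimes I)V/\sqrt d$ satisfy $\sum_jA_j^2\le I$. Moreover $-Q(\Delta,\Delta)\le2\sum_j(\mathrm{Tr}\,\tau_j\Delta)^2$. Theorem 3, with $L$ chosen as before, gives $-\mathbb E\,Q(\Delta,\Delta)\le280d\Lambda_{d^2}$. The identity in Eq. (8), together with Eq. (9), finishes the proof. ∎

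In particular, for every circuit with one clean qubit and $n$ maximally mixed qubits, the purity of the output qubit determines $E_p^2$ to within $O(4^{-n})$.

## V. Conclusions

For a control qubit, the measured trace gives the entangling power exactly, whatever the states and the entanglement measure. For a pure control with $d\ge3$ levels and the concurrence, the worst-case error in its square is of order $\sum_{k\le d^2}\lambda_k\lambda_{k+1}$. This order is sharp simultaneously in the control dimension and in the register spectrum. We have not optimized the constants. We do not claim that Theorem 4 is sharp, or that the ensembles can be prepared efficiently.

## Appendix: Proof of Theorem 3

Call a family $T=(T_i)$ of Hermitian matrices *admissible* if $\sum_iT_i^2\le I$. For a random Hermitian matrix $X$ put
$$\nu_T(X)=\Big(\sum_i\mathrm{Var}\,\mathrm{Tr}\,T_iX\Big)^{1/2}.$$
This is a seminorm. For admissible $T$ and $X\ge0$, the inequality $(\mathrm{Tr}\,T_iX)^2\le\mathrm{Tr}X\,\mathrm{Tr}\,T_i^2X$ gives
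$$\sum_i(\mathrm{Tr}\,T_iX)^2\le(\mathrm{Tr}X)^2.\tag{A1}$$

The first lemma adds vectors without creating cross terms in one chosen observable. The choice of phase is the one used in Ref. [9].

**Lemma 2.**- Let $x$ be a random vector with finite second moment, $L$ a Hermitian matrix, and $f_1,f_2,\dots$ finitely many fixed unit vectors. Let $\gamma_l$ be random weights, possibly correlated with $x$, with $0\le\gamma_l\le\hat\gamma_l$ for constants $\hat\gamma_l$. Then there is a random vector $y$ with
$$yy^\dagger=xx^\dagger+\sum_l\gamma_lf_lf_l^\dagger+Z,\qquad\mathbb E[Z\,|\,x,\gamma]=0,\qquad\mathrm{Tr}\,LZ=0 .$$
For every Hermitian $A$,
$$\mathbb E(\mathrm{Tr}AZ)^2\le4\sum_l\hat\gamma_l\kappa_l|Af_l|^2,\qquad\kappa_l=\Big\|\mathbb E\Big(xx^\dagger+\sum_{i<l}\gamma_if_if_i^\dagger\Big)\Big\|.$$

**Proof.** Put $y_0=x$ and $y_l=y_{l-1}+\epsilon_lz_l\sqrt{\gamma_l}f_l$, and let $y$ be the last of these vectors. Here $\epsilon_l$ is a fresh uniform sign, and the phase $z_l$ is chosen so that $\mathrm{Re}(z_ly_{l-1}^\dagger Lf_l)=0$. Then $Z$ is the sum of the martingale differences
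$$Z_l=\epsilon_l\sqrt{\gamma_l}\,(z_lf_ly_{l-1}^\dagger+\text{h.c.}).$$
They satisfy $\mathrm{Tr}\,LZ_l=0$ and $\mathbb E(\mathrm{Tr}AZ_l)^2\le4\hat\gamma_l\,\mathbb E|y_{l-1}^\dagger Af_l|^2\le4\hat\gamma_l\kappa_l|Af_l|^2$. ∎

The next lemma is the central step. Gaussian walks that avoid constraint directions are familiar from discrepancy theory [15], and related martingale decompositions from stochastic localization [16]. Here the directions are damped smoothly, as a function of an undamped Gaussian walk. This makes the lost covariance concentrate, so that it can be restored at small cost.

**Lemma 3.**- Let $B=(B_1,\dots,B_m)$ be admissible on $\mathbb C^N$, let $B_0$ be Hermitian, and put $r=m+1$. For every $\eta>0$ there is a random vector $g$ with
$$\mathbb E\,gg^\dagger=I,\qquad\mathrm{Var}(g^\dagger B_0g)\le\eta,\qquad\nu_B(gg^\dagger)^2\le136\,r.$$

**Proof.** *Step 1: reserved directions.* Write $B_0=B_+-B_-$ for the positive and negative parts. Let $P_\pm$ project onto eigenvectors for the $r$ largest nonzero eigenvalues of $B_\pm$, or for all of them if there are fewer. Put
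$$P=I-P_+-P_-,\qquad\beta_\pm=\|PB_\pm P\|,\qquad R_\pm=\mathrm{Tr}\,P_\pm B_\pm .$$
Then $R_\pm\ge r\beta_\pm$, and $P$ commutes with $B_0$. Steps 2 and 3 take place in the range of $P$, where the family $\tilde B_j=PB_jP$ is admissible.

*Step 2: the damping matrix.* For a vector $w$ in this range define
$$S=\sum_{j=1}^m\tilde B_jww^\dagger\tilde B_j,\qquad C(w)=(P+S)^{-1}.$$
The matrix $CS=P-C$ has rank at most $m$ and eigenvalues in $[0,1]$. Therefore
$$\sum_j|C^{1/2}\tilde B_jw|^2=\mathrm{Tr}(P-C)\le m,\qquad\sum_j|C\tilde B_jw|^2=\mathrm{Tr}\,C(P-C)\le\frac m4.\tag{A2}$$

Let $T$ be any admissible family. Since $dC=-C\,dS\,C$, the real gradient of $\mathrm{Tr}\,T_iC(w)$ is $-2\sum_j\tilde B_jCT_iC\tilde B_jw$. Admissibility implies $|\sum_j\tilde B_jz_j|^2\le\sum_j|z_j|^2$ for all vectors $z_j$. Hence
$$\sum_i|\nabla\,\mathrm{Tr}\,T_iC|^2\le4\sum_{i,j}|T_iC\tilde B_jw|^2\le4\sum_j|C\tilde B_jw|^2\le m .$$
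The Gaussian Poincaré inequality states that $\mathrm{Var}f\le v\,\mathbb E|\nabla f|^2$ for independent real Gaussian coordinates of variance $v$ [17]. So if $w$ is a centered circular complex Gaussian with covariance $tP$, $t\le1$, then
$$\nu_T(C(w))\le\sqrt{m/2}.\tag{A3}$$

*Step 3: the walk.* Let $1/h$ be a large integer. For $0\le k<1/h$ let $\delta_k$ be independent centered circular complex Gaussians with covariance $hP$. Starting from $w_0=x_0=0$, set
$$w_{k+1}=w_k+\delta_k,\qquad x_{k+1}=x_k+F_k\delta_k,\qquad F_k=C_k^{1/2}\Pi_k .$$
Here $C_k=C(w_k)$, and $\Pi_k\le P$ projects onto the vectors orthogonal to $C_k^{1/2}B_0x_k$. Thus $\|F_k\|\le1$ and $F_k^\dagger B_0x_k=0$.

The covariance lost at step $k$ is $h\Sigma_k$, where
$$\Sigma_k=P-F_kF_k^\dagger=(P-C_k)+C_k^{1/2}(P-\Pi_k)C_k^{1/2}.$$
Both terms are positive semidefinite, with traces at most $m$ and $1$. Put $\Sigma=h\sum_k\Sigma_k$. By Eqs. (A1) and (A3), for every admissible $T$,
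$$\Sigma\ge0,\qquad\mathrm{Tr}\,\Sigma\le r,\qquad\nu_T(\Sigma)\le\sqrt{m/2}+1\le\sqrt{2r}.\tag{A4}$$

The two walks stay close. From $C_k^{1/2}\ge C_k$ we get $\mathrm{Tr}F_k\ge\mathrm{Tr}F_kF_k^\dagger$, and so $\|P-F_k\|_2^2\le\mathrm{Tr}\,\Sigma_k\le r$. Since $w_k-x_k=\sum_{l<k}(P-F_l)\delta_l$ is a martingale,
$$\mathbb E|w_k-x_k|^2\le r.\tag{A5}$$

The endpoint $x=x_{1/h}$ satisfies
$$xx^\dagger=P-\Sigma+X+Y,\tag{A6}$$
where
$$X=\sum_k(F_k\delta_kx_k^\dagger+\text{h.c.}),\qquad Y=\sum_kF_k(\delta_k\delta_k^\dagger-hP)F_k^\dagger .$$
Both are sums of martingale differences, and $\mathrm{Tr}B_0X=0$. Since $\mathbb E\|\delta_k\delta_k^\dagger-hP\|_2^2=h^2(\mathrm{Tr}P)^2$, we have $\mathbb E\|Y\|_2^2\le hN^2$. Equations (A2) and (A5) give
$$\nu_B(X)^2=2h\sum_{k,j}\mathbb E|F_k^\dagger\tilde B_jx_k|^2\le2h\sum_k\big(2m+2\,\mathbb E|x_k-w_k|^2\big)\le8r.\tag{A7}$$

*Step 4: restoring the covariance.* Put $s_\pm=\mathrm{Tr}B_\pm\Sigma$, which lies in $[0,r\beta_\pm]$. Define
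$$t_\pm=1+\frac{s_\pm-\mathbb Es_\pm}{R_\pm},\qquad\Gamma=\mathbb E\Sigma+t_+P_++t_-P_-,$$
with $t_\pm=1$ if $\beta_\pm=0$. Then $t_\pm\in[0,2]$ and $\mathbb Et_\pm=1$.

If $\beta_\pm>0$, apply Eq. (A4) to the single matrix $PB_\pm P/\beta_\pm$. This gives $\mathrm{Var}\,t_\pm\le2r\beta_\pm^2/R_\pm^2\le2/r$. By Eq. (A1) and $\mathrm{Tr}P_\pm\le r$,
$$\nu_B(\Gamma)\le2r\sqrt{2/r}=2\sqrt{2r}.\tag{A8}$$
We also have $\mathbb E\Gamma=\mathbb E\Sigma+I-P$ and $\mathrm{Tr}B_0\Gamma=\mathrm{Tr}B_0(\Sigma+I-P)$. With Eq. (A6), these identities give
$$\mathbb E(xx^\dagger+\Gamma)=I,\qquad\mathrm{Tr}B_0(xx^\dagger+\Gamma)=\mathrm{Tr}B_0+\mathrm{Tr}B_0Y.\tag{A9}$$

The three terms of $\Gamma$ have orthogonal supports, so $\Gamma$ has a nonrandom eigenbasis. Its eigenvalues are bounded by constants $\hat\gamma_l$ with $\sum_l\hat\gamma_l\le r+2r+2r=5r$. Apply Lemma 2 to this eigenbasis with $L=B_0$. By Eq. (A9), $\kappa_l\le1$. We obtain a vector $g$ with
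$$gg^\dagger=xx^\dagger+\Gamma+Z,\qquad\nu_B(Z)^2\le20r .$$
Equation (A9) gives $\mathbb Egg^\dagger=I$ and $\mathrm{Var}(g^\dagger B_0g)\le hN^2\|B_0\|_2^2$. Equations (A4) and (A6)–(A8) give
$$\nu_B(gg^\dagger)\le(5\sqrt2+\sqrt{20})\sqrt r+\nu_B(Y).$$
Now $(5\sqrt2+\sqrt{20})^2<134$, and $\nu_B(Y)\to0$ as $h\to0$. A sufficiently small $h$ proves the lemma. ∎

**Proof of Theorem 3.** Put $r=m+1$ and $\rho'=\sum_{k>r}\lambda_ku_ku_k^\dagger$. If $\rho'=0$, let $x=0$. Otherwise the matrices
$$B_j=\rho'^{1/2}A_j\rho'^{1/2}/\lambda_{r+1}$$
are admissible, because $\rho'\le\lambda_{r+1}I$. Apply Lemma 3 with $B_0=\rho'^{1/2}L\rho'^{1/2}$, and put $x=\rho'^{1/2}g$. In either case,
$$\mathbb Exx^\dagger=\rho',\qquad\mathrm{Var}(x^\dagger Lx)\le\eta,\qquad\nu_A(xx^\dagger)^2\le136\,r\lambda_{r+1}^2\le136\,\Lambda_r .$$

Use Lemma 2 to add the remaining eigenvectors $u_k$ with the constant weights $\lambda_k$, in the order $k=\min(r,N),\dots,1$. When $u_k$ is added, the corresponding $\kappa$ is $\lambda_{k+1}$. Hence $\nu_A(Z)^2\le4\Lambda_r$. The resulting vector $\xi$ has $\mathbb E\xi\xi^\dagger=\rho$, and the variance of the quadratic form of $L$ is unchanged. Since $\mathbb E[Z|x]=0$, the variances coming from $x$ and from $Z$ add. This proves Eq. (5).

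For Eq. (6), start from $x=0$ and add all the eigenvectors, in the order $k=N,\dots,1$. Then $|\xi|=1$ and $\xi^\dagger L\xi$ is constant. We may therefore replace $A_j$ by $A_j'=A_j-(\mathrm{Tr}\,\rho A_j)I$ without changing the variances. Lemma 2 bounds their sum by
$$4\sum_{k,j}\lambda_k\lambda_{k+1}|A_j'u_k|^2\le4\lambda_2\sum_j\mathrm{Tr}\,\rho A_j'^2,$$
which is Eq. (6). ∎
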